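\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\newcommand{\hatr}{\widehat r}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Self-similar diffusion for coupled hyperbolic systems]{Self-similar diffusion for coupled hyperbolic systems: general viscosity matrices and large couplings}
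\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-similar viscous approximations to the Riemann problem for two strictly hyperbolic systems coupled across a possibly resonant interface. Boutin, Coquel, and LeFloch obtained a uniform total variation bound when the viscosity matrix is close to the identity and the two systems are close to each other. We remove both restrictions. The viscosity matrix need only be stable in the sense of Majda and Pego, and the closeness of the systems is replaced by explicit conditions at one reference state. For every coupling and every scaling of the interface, these conditions are necessary and sufficient for the linearized estimate to hold uniformly under small perturbations of the coefficients. They are always satisfied by a single system of conservation laws, for which we obtain convergence to the Liu admissible solution with any stable viscosity matrix.
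\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Riemann problem for the augmented system
\begin{equation}\label{aug}
A_0(u,v)\,\del_t u+A_1(u,v)\,\del_x u=0,\qquad \del_t v=0,
\end{equation}
where $u\in\RR^N$ and the color function $v$ equals $\pm1$ for $\pm x>0$. Boutin, Coquel, and LeFloch \cite{BCL1} introduced it in order to couple two strictly hyperbolic systems $\del_t\gamma_\pm(u)+\del_xf_\pm(\gamma_\pm(u))=0$ posed in $\pm x>0$. Accordingly,
\begin{equation}\label{cons}
A_0(\cdot,\pm1)=D\gamma_\pm,\qquad A_1(\cdot,\pm1)=D(f_\pm\circ\gamma_\pm).
\end{equation}
A characteristic speed may vanish or change sign with $v$, and the interface is then called resonant. In the variable $\xi=x/t$, the regularization of \eqref{aug} proposed in \cite{BCL1} is
\begin{equation}\label{main}
\big(A_1(u,v^\eps)-\xi A_0(u,v^\eps)\big)u'=\eps\big(B_0(u,v^\eps)u'\big)',\qquad u(-\infty)=u_L,\quad u(+\infty)=u_R.
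\end{equation}
Here $p>0$ is a parameter and $v^\eps$ solves $-\xi v'=\eps^pv''$, that is,
\[
v^\eps(\xi)=\bar v(\xi/\eps^{p/2}),\qquad \bar v(x)=\sqrt{2/\pi}\int_0^xe^{-z^2/2}\,dz.
\]
The interface is wider than the viscous scale $\eps$ exactly when $p<2$.

The main result of \cite{BCL1} (Theorems 5.5 and 5.7) provides solutions with $TV(u^\eps)\le K|u_R-u_L|$, and their convergence to an entropy solution in each half-space. Besides small data, it requires that $B_0A_0^{-1}$ be close to the identity and that the two systems be close to each other. Our objective is to determine when the estimate holds without these two assumptions. The results are as follows.
\begin{itemize}
\item Existence and the variation bound hold for every viscosity matrix which is stable in the sense of Majda and Pego \cite{MP}, and for every coupling that satisfies a gap condition (G), a transversality condition (T), and a determinant condition (D) (Theorem~\ref{thm:exist}). The systems may be far apart, and several families may be resonant. For nearby systems the three conditions hold automatically.
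\item The conditions are optimal: they are equivalent to the validity of the estimate for all small perturbations of the linearized problem (Theorem~\ref{thm:crit}). The estimate is false for unrestricted couplings (Section~\ref{sec:ex}).
\item The shocks of the limit away from the interface satisfy Liu's condition. For a single system, the whole family converges (Theorem~\ref{thm:conv} and Corollary~\ref{cor}).
\end{itemize}
We keep the assumptions that the data are small and that $B_0$ is invertible, and we make no uniqueness claim for the coupled problem.

The self-similar viscosity method is due to Kalasnikov, Tupciev, and Dafermos \cite{D73}. Variation estimates for general strictly hyperbolic systems were obtained by Tzavaras \cite{Tz} with the identity viscosity, and by LeFloch and Tzavaras \cite{LT} in the nonconservative case. Joseph and LeFloch \cite{JL} treated matrices close to the identity. To our knowledge, this restriction has not been lifted for general systems, even without an interface. Particular systems with physical viscosity are treated for large data in \cite{JL2,LP}, and the second paper of Boutin, Coquel, and LeFloch \cite{BCL2} describes the interface for scalar equations. For the different regularization $\eps\del_x(B\del_xu)$, see \cite{BB,HJ}.

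The proofs in \cite{Tz,JL,BCL1} diagonalize the equation and estimate wave interactions, whereas a general viscosity leads to complex and multiple eigenvalues. We instead freeze $u$ in the coefficients and prove a linear estimate which uses only that they have small oscillation. The tools are classical: quadratic forms for exponential dichotomies \cite{Co}, conjugation to constant coefficients \cite{MZ}, and rotations in neutral directions in the spirit of Millionshchikov and Ma\~n\'e \cite{Ma}. The selection of waves by a maximization principle has precedents in \cite{Tz} and \cite[Section 2]{BCL2}. Conditions (T) and (D) are related to the transversality and Lopatinskii conditions for viscous shocks and transmission problems \cite{GMWZ,Fo}.

The paper is organized as follows. Section~\ref{sec:form} formulates the three conditions. Their sufficiency is proved in Section~\ref{sec:suff} and their necessity in Section~\ref{sec:nec}. In Section~\ref{sec:nonlin} we construct the nonlinear solutions and pass to the limit. Section~\ref{sec:ex} contains examples.

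\section{A formulation of the stability conditions}\label{sec:form}

\subsection{Assumptions and the linearized problem}

Fix $p>0$ and Lipschitz continuous matrix functions $a_0,a_1,b$ on $[-1,1]$, with $a_0$ and $b$ invertible. These \emph{reference coefficients} stand for $A_0,A_1,B_0$ at $u=0$. We assume the following for all $v\in[-1,1]$ if $p<2$, and only for $v=\pm1$ if $p\ge2$.
\begin{itemize}
\item[(H1)] The matrix $a_0^{-1}a_1$ has real eigenvalues $\lambda_1(v)<\dots<\lambda_N(v)$. We denote by $l_i,r_i$ dual bases of left and right eigenvectors, and write $\lambda_i^\pm=\lambda_i(\pm1)$.
\item[(H2)] For some $c>0$ and all real $\kappa$, the eigenvalues of $a_0^{-1}(\ii\kappa a_1+\kappa^2b)$ have real part at least $c\kappa^2$.
\end{itemize}
Assumption (H2) is the strict stability of \cite{MP}. It holds if $ba_0^{-1}$ is close to the identity. It also holds if $Sa_0^{-1}b$ has positive definite symmetric part for some symmetrizer $S$ of $a_0^{-1}a_1$.

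A \emph{$\delta$-perturbation} is an equation
\begin{equation}\label{lin}
(\tilde a_1-\xi\tilde a_0)u'=\eps(\tilde b u')',\qquad \xi\in\RR,
\end{equation}
whose coefficients are measurable functions of $\xi$ lying within $\delta$ of $a_1(v^\eps)$, $a_0(v^\eps)$, $b(v^\eps)$. The functions $u$ and $\tilde bu'$ are locally absolutely continuous. For small $\delta$ and $\eps$, all solutions have bounded variation, by \eqref{tail} below.

\begin{definition}
The coupling is \emph{uniformly stable} if there are $\delta,\eps_0,K>0$ such that, for $\eps\le\eps_0$, every solution of every $\delta$-perturbation satisfies $TV(u)\le K|u(+\infty)-u(-\infty)|$.
\end{definition}

\subsection{Selected waves}

Set $M(v,\xi)=(a_1(v)-\xi a_0(v))\,b(v)^{-1}$. As $\eps\to0$, the graph of $v^\eps$ approaches the broken line
\[
v(s)=\max(-1,\min(1,s)),\qquad \xi(s)=s-v(s),\qquad s\in\RR.
\]
Let $\Gamma=\RR$ if $p<2$, and $\Gamma=\{|s|\ge1\}$ if $p\ge2$. For $s\in\Gamma$, let $\calM(s)=M(v(s),\xi(s))$, and let
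\[
\mu_1(s)\le\dots\le\mu_N(s)
\]
be the \emph{real parts} of its eigenvalues. Where $\mu_k<\mu_{k+1}$, we denote by $V_{\le k}(s)$ and $V_{>k}(s)$ the spectral subspaces of the first $k$ and of the last $N-k$ eigenvalues. The next lemma is essentially contained in \cite{MP}.

\begin{lemma}\label{lem:spec}
The number $\mu_i(s)$ has the sign of $\lambda_i(v(s))-\xi(s)$. When it vanishes, $0$ is a simple eigenvalue of $\calM(s)$, with eigenvector $br_i$, and there is no other eigenvalue on the imaginary axis. Moreover, $\beta_i:=l_i\cdot a_0^{-1}br_i>0$, and the spectrum of $a_0b^{-1}$ lies in the open right half-plane.
\end{lemma}

\begin{proof}
The last two claims follow from (H2) as $\kappa\to0$ and as $\kappa\to\infty$. If $\ii\kappa\neq0$ were an eigenvalue of $M(v,\xi)$, then $\ii\kappa\xi$ would be an eigenvalue of the matrix in (H2), which is impossible. Zero is an eigenvalue exactly when $\xi$ is one of the $\lambda_i(v)$. Near $(\mu,\xi)=(0,\lambda_i)$, the function $\det(a_0^{-1}a_1-\xi-\mu a_0^{-1}b)$ is a nonzero multiple of $\lambda_i-\xi-\beta_i\mu$, up to quadratic terms. Hence the zero eigenvalue is simple, and it moves from right to left as $\xi$ increases. It remains to count, since all eigenvalues lie in the right half-plane for $\xi$ near $-\infty$.
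\end{proof}

The sets $\Gamma_i=\{s\in\Gamma:\mu_i(s)=0\}$ are compact and pairwise disjoint. They are the possible locations of an $i$-wave. To choose among them, we introduce two potentials:
\[
G_i(s)=\int_0^s\mu_i(x)\mathbf 1_{\{|x|>1\}}\,dx\quad(s\in\Gamma),\qquad
g_i(s)=\int_0^{\bar v^{-1}(s)}\mu_i(\bar v(x))\,dx\quad(p<2,\ |s|<1).
\]

\begin{definition}\label{def:S}
The set $S_i\subset\Gamma_i$ of \emph{selected points} is defined as follows.
\begin{itemize}
\item[(a)] If $\lambda_i^-<0$ or $\lambda_i^+>0$, it is the set of maximizers of $G_i$. It consists of one or both of the points $-1+\lambda_i^-$ and $1+\lambda_i^+$.
\item[(b)] Otherwise, it consists of $\Gamma_i\cap\{-1,1\}$ together with, if $p<2$, the maximizers of $g_i$ on $(-1,1)$.
\end{itemize}
\end{definition}

The set $S_i$ is compact, and all its points maximize $G_i$. In case (b) we have $\pm\mu_i(\pm1)\le0$, and $G_i<0$ outside $[-1,1]$. If in addition $p<2$ and $\pm1\notin S_i$, then $g_i\to-\infty$ at $\pm1$. Thus $S_i$ is empty only if $p\ge2$ and $\lambda_i^->0>\lambda_i^+$. We call such a family \emph{compressive} and denote by $d$ the number of these families; in particular, $d=0$ if $p<2$. If $d\ge1$, no family has $\lambda_i^-\le0\le\lambda_i^+$, so $\Gamma_i=S_i$ is a single point for each noncompressive family.

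\subsection{The interface layer}

Let $p\ge2$ and $M_\pm=\calM(\pm1)$. Set $\bar v_p=\bar v$ if $p=2$, and $\bar v_p=\sgn$ if $p>2$. Let $w(y)$ be either $\bar v_p(y)$ or $v^\eps(\eps y)$ with $\eps\le1$. For $y>0$, the matrix $\Delta(y)=M(w(y),0)-M_+$ is $O(e^{-y^2/2})$. Therefore the Neumann series solves
\[
P(y)=I-\int_y^\infty e^{(y-x)M_+}\Delta(x)P(x)e^{(x-y)M_+}\,dx,\qquad y>0.
\]
We define $P$ for $y<0$ symmetrically. Then $|P(y)-I|\le Ce^{-|y|}$, and $P(y)e^{yM_\pm}$ is a fundamental matrix of $Z'=M(w(y),0)Z$ on $\pm y>0$.

We keep the notation $P$ when $w=\bar v_p$, and write $P^\eps$ in the other case. Then $P^\eps\to P$ uniformly, and
\[
T^\eps:=P^\eps(0+)^{-1}P^\eps(0-)\longrightarrow T:=P(0+)^{-1}P(0-).
\]
For $p>2$ we simply have $P=I$ and $T=I$.

A \emph{layer} is an integrable solution of $Y'=M_\pm Y$ on $\pm y>0$ with $Y(0+)=TY(0-)$. Its jump is
\[
\rho(Y)=\int_\RR b(\bar v_p)^{-1}PY\,dy.
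\]
The space $\calZ$ of layers is isomorphic to $TV^u\cap V^s$, where $V^u$ is the unstable subspace of $M_-$ and $V^s$ is the stable subspace of $M_+$. By Lemma~\ref{lem:spec}, $d=\max(0,\dim V^u+\dim V^s-N)$, so $\dim\calZ\ge d$. For $p<2$ we set $\calZ=\{0\}$.

\subsection{The criterion}

Suppose first that $d=0$, and let $I_k=\conv(S_k\cup S_{k+1})\subset\RR$ for $1\le k<N$. The first two conditions are:
\begin{itemize}
\item[(G)] For each $k$, we have $\mu_k<\mu_{k+1}$ on $\Gamma\cap I_k$.
\item[(T)] If $p\ge2$ and $0\in I_k$, then $TV_{>k}(-1)\cap V_{\le k}(1)=\{0\}$.
\end{itemize}
They imply $\calZ=\{0\}$. Indeed, let $k$ be the largest index such that $S_k$ meets $(-\infty,-1]$, or $k=0$ if there is none. Then $V^u\subset V_{>k}(-1)$ and $V^s\subset V_{\le k}(1)$, and $0\in I_k$ unless $k=0$ or $k=N$.

Under (G), $\mu_i$ is a simple real eigenvalue on $\Gamma\cap\conv S_i$. We choose a continuous unit eigenvector $\hatr_i(s)$ there. If $p\ge2$ and $0\in\conv S_i$, the two sides are oriented as follows. By (T), the vectors $\zeta\in V_{>i-1}(-1)$ with $T\zeta\in V_{\le i}(1)$ form a line. For $\zeta\ne0$ on this line, the component of $\zeta$ along $\hatr_i(-1)$ and that of $T\zeta$ along $\hatr_i(1)$ are nonzero, and we require them to have the same sign.

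For $s\in S_i$, the vector $\rho_i(s)=b(v(s))^{-1}\hatr_i(s)$ is a multiple of $r_i(v(s))$. The third condition is:
\begin{itemize}
\item[(D)] $\det(\rho_1(s_1),\dots,\rho_N(s_N))$ is nonzero and has a fixed sign on $S_1\times\dots\times S_N$.
\end{itemize}

If $d\ge1$, then (G) is void and (T) means that $\dim\calZ=d$. Condition (D) then means that the $N-d$ vectors $\rho_i$ of the noncompressive families, together with the jumps of a basis of $\calZ$, form a basis of $\RR^N$.

\begin{theorem}[Criterion for uniform stability]\label{thm:crit}
Let $p>0$ and assume {\rm(H1)} and {\rm(H2)}. The coupling is uniformly stable if and only if {\rm(G)}, {\rm(T)}, and {\rm(D)} hold.
\end{theorem}

\begin{remark}\label{rem:cases}
(i) If $p<2$ and each $\Gamma_i$ is an interval, then $S_i=\Gamma_i$. On $I_k$ we have $\mu_k\le0\le\mu_{k+1}$, and the two do not vanish together. Hence (G) holds, and the criterion reduces to (D), which does not involve the viscosity.

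(ii) If $b=a_0$, then $\mu_i=\lambda_i-\xi$, and (G) holds for every coupling.

(iii) If the reference coefficients are constant, all three conditions hold for every $p$. Indeed, (G) holds as in (i), $d=0$, $T=I$, and each $\rho_i$ is constant. This covers any two nearby systems, resonant or not, with any stable viscosity. The setting of \cite{BCL1} corresponds to the special case $b=a_0$.
\end{remark}

\section{Variation estimates for the linearized problem}\label{sec:suff}

\subsection{Terminology and notation}

With $y=\xi/\eps$ and $Z(y)=\eps(\tilde bu')(\eps y)$, equation \eqref{lin} becomes
\begin{equation}\label{eqZ}
Z'=\big(M(v^\eps(\eps y),\eps y)+E(y)\big)Z,\qquad |E(y)|\le C\delta(1+|\eps y|).
\end{equation}
The variation of $u$ is comparable to the \emph{mass} $\|Z\|_1$, and $u(+\infty)-u(-\infty)$ is the \emph{jump} $\calJ Z=\int\tilde b^{-1}Z\,dy$.

If $p<2$, we set $Y=Z$ and $s^\eps(y)=\eps y+v^\eps(\eps y)$. The coordinates of $(v^\eps(\eps y),\eps y)$ differ from those of $(v(s^\eps),\xi(s^\eps))$ by $\min(|\eps y|,1-|v^\eps(\eps y)|)$, which tends to zero uniformly. If $p\ge2$, we set $Y=(P^\eps)^{-1}Z$ and $s^\eps(y)=\eps y+\sgn y$. Here $\eps y(P^\eps-I)$ and $\eps y(v^\eps(\eps y)-\sgn y)$ are $O(\eps)$. In both cases we obtain
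\begin{equation}\label{eqY}
Y'=\big(\calM(s^\eps(y))+\tilde E(y)\big)Y,\qquad\text{with }Y(0+)=T^\eps Y(0-)\text{ if }p\ge2.
\end{equation}
For some function $h(\eps)\to0$, we have
\[
|\tilde E|\le C(\delta+h(\eps))(1+|s^\eps|),\qquad \eps\le \frac{ds^\eps}{dy}\le h(\eps)\quad(y\neq0).
\]

For large $|s|$, the leading part of $\calM(s)$ is $-s\,a_0b^{-1}(\pm1)$. We use a norm adapted to $a_0b^{-1}(\pm1)$, whose spectrum lies in the right half-plane. This gives $s_*>1$, with all $\Gamma_i\subset(-s_*,s_*)$, such that for small $\delta$ and $\eps$
\begin{equation}\label{tail}
|Y(y')|\le Ce^{-c|y'-y|}|Y(y)|\quad\text{if }s_*\le s^\eps(y)\le s^\eps(y')\text{ or }s^\eps(y')\le s^\eps(y)\le-s_*.
\end{equation}
On the remaining region the coefficients are bounded, so Gronwall's inequality gives
\begin{equation}\label{sup}
\|Y\|_\infty\le C\|Y\|_1.
\end{equation}

A \emph{vanishing sequence} is a sequence $Y_n$ of nonzero solutions of \eqref{eqY}, bounded in $L^1$, for which $\eps_n\to0$ and $\delta_n\to0$. We write $s_n(\cdot)=s^{\eps_n}(\cdot)$ and pass to subsequences freely.

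Suppose that $s_n(y_n)\to s$ and $s_n(y_n')\to s'$, and consider the oriented mean
\[
\mathcal A_n=\frac1{|y_n'-y_n|}\int_{y_n}^{y_n'}\mu_k(s_n(y))\,dy.
\]
Rescaling $y$ by $\eps_n$, respectively by $\eps_n^{1-p/2}$, and using dominated convergence, we find
\begin{align}
\mathcal A_n&\to\frac{G_k(s')-G_k(s)}{|\xi(s')-\xi(s)|}&&\text{if }\xi(s)\neq\xi(s'),\label{mean1}\\
\mathcal A_n&\to\frac{g_k(s')-g_k(s)}{|\bar v^{-1}(s')-\bar v^{-1}(s)|}&&\text{if }p<2\text{ and }s\neq s'\text{ lie in }(-1,1).\label{mean2}
\end{align}
In both cases $|y_n'-y_n|$ grows like a negative power of $\eps_n$.

\subsection{Linearized wave measures}

The following two results replace the interaction estimates of \cite{Tz,BCL1}.

\begin{lemma}[Invariant cones]\label{lem:cone}
Let $0\le k<N$, and suppose that $\mu_k<\mu_{k+1}$ on a compact interval $I\subset\Gamma$ (no condition if $k=0$). Let $Y_n$ be a vanishing sequence with $s_n([y_n,y_n'])\subset I$, and decompose $Y_n=Y_n^{\le}+Y_n^>$ along $V_{\le k}\oplus V_{>k}$. If $|Y_n^>(y_n)|\ge c|Y_n(y_n)|$, then for each $\kappa>0$ there is $c'>0$ such that, for large $n$ and $y\in[y_n,y_n']$,
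\[
|Y_n^>(y)|\ge c'|Y_n(y)|,\qquad |Y_n(y)|\ge c'|Y_n(y_n)|\exp\Big(\int_{y_n}^y\mu_{k+1}(s_n)-\kappa|y-y_n|\Big).
\]
If $|Y_n^\le|/|Y_n|\to0$ at $y_n$, then this ratio tends to zero uniformly on $[y_n,y_n']$.

For $1\le k\le N$, the same statements hold backward from $y_n'$, with the two components exchanged and $\mu_k$ in place of $\mu_{k+1}$.
\end{lemma}

\begin{proposition}[Absence of cancellation]\label{prop:pattern}
Assume {\rm(G)} and {\rm(T)}, or $d\ge1$. Every vanishing sequence has a subsequence that converges locally uniformly to some $Y\in\calZ$, and for which there are signs $\sigma_i$ and nonnegative measures $\nu_i$ on $S_i$ with
\begin{gather}
\|Y_n\|_1\to\|Y\|_1+\sum_i\nu_i(S_i),\label{mass}\\
\int\phi(s_n)(Y_n-Y)\,dy\to\sum_i\sigma_i\int\phi\,\hatr_i\,d\nu_i\label{weak}
\end{gather}
for all bounded continuous $\phi$. The corresponding solutions of \eqref{eqZ} satisfy
\begin{equation}\label{jump}
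\calJ Z_n\to\rho(Y)+\sum_i\sigma_i\int\rho_i\,d\nu_i.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Choose a smooth function $\theta$ on $I$ with $\max(\mu_k,\mu_{k+1}-\kappa)<\theta<\mu_{k+1}$, where $\mu_0=-\infty$. Set $X=Y_n\exp(-\int_{y_n}^y\theta(s_n))$ and, with $\calN=(\calM-\theta)(s_n(y))$,
\[
q_\le=\int_0^\infty|e^{x\calN}X^\le|^2\,dx,\qquad q_>=\int_0^\infty|e^{-x\calN}X^>|^2\,dx.
\]
These quadratic forms are comparable to $|X^\le|^2$ and $|X^>|^2$, and their coefficients are Lipschitz continuous in $s$. Hence, for each fixed $\beta>0$ and large $n$,
\[
(q_>-\beta q_\le)'=|X^>|^2+\beta|X^\le|^2+o(1)|X|^2\ge0.
\]
For small $\beta$, we have $q_>-\beta q_\le\ge c''|X(y_n)|^2$ at $y_n$, and thus on the whole interval. This gives both inequalities. If $|Y_n^\le|/|Y_n|\to0$ at $y_n$, we may take $\beta$ arbitrarily large, which gives the uniform convergence. The backward statement follows by reversing $y$.
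\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pattern}]
\emph{Step 1. Compactness.} By \eqref{sup} and Ascoli's theorem, $Y_n$ converges locally uniformly on each closed half-line to an integrable function $Y$. If $p\ge2$, this is a layer. If $p<2$, it solves $Y'=\calM(0)Y$ on $\RR$, and so it vanishes. Choose $R_n\to\infty$ so slowly that
\[
\int_{|y|\le R_n}|Y_n-Y|\,dy\to0,\qquad Y_n(\pm R_n)\to0.
\]
Let $\nu^n$ be the image of the measure $|Y_n|\mathbf 1_{\{|y|>R_n\}}dy$ under the map
\[
y\mapsto(s,\omega)=\big(s_n(y),Y_n(y)/|Y_n(y)|\big)\in\Gamma\times\mathbb S^{N-1}.
\]
Each of the two intervals on which $s_*\le|s_n|\le s_*+1$ has length at least $1/h(\eps_n)$. It therefore contains a point where $|Y_n|\le h(\eps_n)\|Y_n\|_1$, and \eqref{tail} gives
\begin{equation}\label{tight}
\int_{|s_n|\ge s_*+1}|Y_n|\,dy\le Ch(\eps_n)\|Y_n\|_1.
\end{equation}
Thus $\nu^n$ converges narrowly to a compactly supported measure $\nu$.

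\emph{Step 2. Concentration on the kernels.} Fix $s_0\in\Gamma$ and let $\Pi$ be the spectral projection of $\calM_0=\calM(s_0)$ onto its nonzero eigenvalues. By Lemma~\ref{lem:spec}, $\calM_0=\calM_0\Pi$, and $d/dy-\calM_0$ has an integrable Green function on the range of $\Pi$. Hence, for compactly supported $f$ of bounded variation, $\|\Pi f\|_1$ is at most $C(s_0)$ times the total mass of the measure $f'-\calM_0f$.

Apply this to $f=\chi(s_n)Y_n\mathbf 1_{\{|y|>R_n\}}$ with $0\le\chi\in C_c^1(\RR)$. The terms that involve $\tilde E$, $\chi'$, or $Y_n(\pm R_n)$ tend to zero. We obtain $\int\chi|\Pi\omega|\,d\nu\le C(s_0)\int\chi|s-s_0|\,d\nu$, and so
\[
\int\chi(s)|\calM(s)\omega|\,d\nu\le C'(s_0)\int\chi(s)|s-s_0|\,d\nu.
\]
Given $\alpha>0$, the right-hand side is at most $\alpha\int\chi\,d\nu$ when $\chi$ is supported near enough to $s_0$. A finite partition of unity now shows that $\int|\calM(s)\omega|\,d\nu=0$. Thus at each point $(s,\omega)$ of $\supp\nu$ we have $s\in\Gamma_i$ for some $i$, and $\omega$ spans $\ker\calM(s)$.

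The set where $|s_n|\le s_*+2$ has length $O(1/\eps_n)$, so the part of it where $|Y_n|<\eps_n^2$ carries mass $O(\eps_n)$. Therefore each $(s,\omega)\in\supp\nu$ admits \emph{centered points} $y_n$, meaning that
\[
|y_n|>R_n,\qquad s_n(y_n)\to s,\qquad Y_n(y_n)/|Y_n(y_n)|\to\omega,\qquad|Y_n(y_n)|\ge\eps_n^2.
\]

\emph{Step 3. Only selected points carry mass.} There is nothing to prove if $d\ge1$. Let $d=0$, and suppose that $(s,\omega)\in\supp\nu$ with $s\in\Gamma_i\setminus S_i$. We choose an index $k$ as follows.
\begin{itemize}
\item If $s\in\conv S_i$, we take $k=i$.
\item If $s<\min S_i$, we take the smallest $k$ with $s<\min S_k$; then $k\le i$.
\item If $s>\max S_i$, we take the largest $k$ with $s>\max S_k$; then $k\ge i$.
\end{itemize}
In all cases $s\notin S_k$.

We claim that there is $s'\in\conv(S_k\cup\{s\})$ for which the limit in \eqref{mean1} or \eqref{mean2} is positive. If $s$ does not maximize $G_k$, any $s'\in S_k$ will do. Otherwise the family $k$ is in case (b) of Definition~\ref{def:S}, and $|s|\le1$. The value $s=\pm1$ is then impossible. For $k=i$ it would belong to $S_k$. For $k<i$ we would have $s=-1$ and $\mu_k(-1)<\mu_i(-1)=0$, contrary to (b), and the case $k>i$ is symmetric. So $p<2$ and $|s|<1$, and $s$ does not maximize $g_k$. A maximizing sequence of $g_k$ converges to a point of $S_k$. We take this point as $s'$ if it is interior, and a nearby term of the sequence otherwise. This proves the claim.

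Assume that $s'>s$, the other case being symmetric. Then $k\le i$. If $k>1$, our choice of $k$ ensures that $[s,s']\subset I_{k-1}$, and $\omega\in V_{>k-1}(s)$. Take centered points $y_n$, and points $y_n'$ with $s_n(y_n')\to s'$. By (G), Lemma~\ref{lem:cone} applies with the index $k-1$ on a neighborhood of $[s,s']$ in $\Gamma$.

If $p\ge2$ and $y_n<0<y_n'$, we apply the lemma twice. The direction of $Y_n(0-)$ approaches $V_{>k-1}(-1)$, so by (T) that of $Y_n(0+)$ stays away from $V_{\le k-1}(1)$. In all cases, taking $\kappa$ small, we obtain
\[
|Y_n(y_n')|\ge c\,\eps_n^2\,e^{c|y_n'-y_n|}\longrightarrow\infty,
\]
which contradicts \eqref{sup}.

\emph{Step 4. Each family has one sign.} Let $(s,\sigma\hatr_i(s))$ and $(s',\sigma'\hatr_i(s'))$ lie in $\supp\nu$, with $s,s'\in S_i$ and centered points $y_n\le y_n'$. Near $\Gamma\cap\conv S_i$, the number $\mu_i$ is distinct from the other $\mu_j$. We apply Lemma~\ref{lem:cone} forward from $y_n$ with $k=i-1$, and backward from $y_n'$ with $k=i$. Unless $p\ge2$ and $y_n<0<y_n'$, it follows that $Y_n/|Y_n|$ remains close to $\pm\hatr_i(s_n)$ on $[y_n,y_n']$. By continuity, $\sigma=\sigma'$.

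In the remaining case, the same argument shows that the limit $\zeta$ of $Y_n(0-)/|Y_n(0-)|$ satisfies $\zeta\in V_{>i-1}(-1)$ and $T\zeta\in V_{\le i}(1)$. By our choice of orientation, the $\hatr_i$-components of $\zeta$ and $T\zeta$ are nonzero and have the same sign. Now apply the lemma backward from $0-$ with $k=i$. On $[y_n,0)$, the component of $Y_n$ in $V_{\le i}$ is at least $c|Y_n|$, while its component in $V_{\le i-1}$ is $o(|Y_n|)$. So the $\hatr_i$-component does not vanish there. The same holds on $(0,y_n']$, and again $\sigma=\sigma'$.

Steps 1--4 give \eqref{mass} and \eqref{weak}. Finally, \eqref{jump} follows from \eqref{weak} with $\phi(s)=b(v(s))^{-1}$. Indeed, $\tilde b^{-1}-\phi(s_n)=o(1)$ if $p<2$, while $\tilde b^{-1}P^{\eps_n}-\phi(s_n)=o(1)+O(e^{-|y|})$ if $p\ge2$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:crit}]
If the coupling is not uniformly stable, there is a vanishing sequence with $\|Y_n\|_1=1$ and $\calJ Z_n\to0$. Let $\bar\rho_i$ be the average of $\rho_i$ with respect to $\nu_i$, or any of its values if $\nu_i=0$. By (D) and the multilinearity of the determinant, the vectors $\bar\rho_i$ and the jumps of a basis of $\calZ$ are linearly independent. Then \eqref{jump} forces $Y=0$ and $\nu_i=0$ for all $i$, which contradicts \eqref{mass}.
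\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

\subsection{Solutions with prescribed waves}

For each $j$, fix a compact neighborhood $\calO_j\subset[-s_*,s_*]$ of $\Gamma_j$ in $\Gamma$ on which $\mu_j$ is at distance at least $\gamma>0$ from the other $\mu_i$. Fix also $\vartheta$ with $\max(0,1-p/2)<\vartheta<1$. Given $s_j\in S_j$, we define $y_j$ by $s^\eps(y_j)=s_j$ if $|s_j|\neq1$, and by $y_j=s_j\eps^{-\vartheta}$ if $|s_j|=1$. In both cases $s^\eps(y_j)\to s_j$. For $\delta>0$ we set
\[
\psi_j(y)=\delta\,\sgn(y_j-y)\,\mathbf 1_{\calO_j}(s^\eps(y)).
\]

\begin{lemma}[Forcing a selected point]\label{lem:force}
There is $c>0$, depending on $\delta$ and $s_j$, such that for small $\eps$
\[
\int_{y_j}^y\big(\mu_j(s^\eps)+\psi_j\big)\le-c|y-y_j|\qquad\text{whenever }|s^\eps(y)|\le s_*.
\]
\end{lemma}

We call an invertible matrix \emph{adapted to $s$} if, for each $j$, its $j$-th column lies in the spectral subspace of $\calM(s)$ associated with the eigenvalues of real part $\mu_j(s)$.

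\begin{lemma}[Moving frames]\label{lem:frame}
Let $I\subset\Gamma$ be a compact interval and let $\kappa>0$. For small $\eps$ there are a Lipschitz continuous matrix function $F$ and a piecewise constant matrix $\Lambda=\diag(\Lambda_1,\dots,\Lambda_N)$, with $\Lambda_1\le\dots\le\Lambda_N$, defined where $s^\eps\in I$, such that:
\begin{enumerate}
\item $|F|+|F^{-1}|$ is bounded independently of $\eps$, and
\[
|\Lambda_j-\mu_j(s^\eps)|\le\kappa,\qquad|F'F^{-1}+F\Lambda F^{-1}-\calM(s^\eps)|\le\kappa.
\]
\item Where $\mu_j(s^\eps)$ is at distance greater than $2\kappa$ from the other $\mu_i(s^\eps)$, the $j$-th column of $F$ is an eigenvector for $\mu_j(s^\eps)$, and the other columns span the complementary spectral subspace.
\item At one end of $I$, the value of $F$ is any prescribed adapted matrix.
\end{enumerate}
Moreover, given $s^*\in I$ with $\mu_k(s^*)=\mu_{k+1}(s^*)$, we can choose $F$ together with a second frame $F^*$, with the same $\Lambda$ and the same prescribed value, which differs from $F$ only as follows. On an interval around $s^*$ where each $\mu_j$ is within $\kappa$ of $\mu_j(s^*)$, the columns $j$ with $\mu_j(s^*)=\mu_k(s^*)$ are modified. Beyond this interval, the columns $k$ and $k+1$ change sign.
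\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:force}]
It suffices to consider sequences $\eps\to0$ and $y\ne y_j$ with $s^\eps(y)\to s'$, and to show that the oriented mean of $\mu_j+\psi_j$ from $y_j$ to $y$ has negative upper limit. The contribution of $\psi_j$ is $-\delta$ times the fraction of the interval on which $s^\eps\in\calO_j$.

If $s'=s_j$, the mean tends to $-\delta$. If $\xi(s')\neq\xi(s_j)$, the limit \eqref{mean1} is nonpositive. It is negative when $|s_j|\le1$, and when $|s_j|>1$ the fraction is bounded below. If $s'\ne s_j$ both lie in $(-1,1)$, the limit \eqref{mean2} is nonpositive and the fraction is again bounded below.

In the remaining case, $s'\neq s_j$ both lie in $[-1,1]$ and one of them is an endpoint. Then $|y-y_j|/\max(1,\eps^{p/2-1})\to\infty$. Outside a vanishing fraction of the interval, $s^\eps$ is therefore close to an endpoint $\pm1$ that equals $s_j$ or $s'$. Near $s_j$ the oriented integrand is close to $-\delta$. Near $s'=\pm1$ it is bounded above by a negative constant, because either $\pm\mu_j(\pm1)<0$ or $\pm1\in\Gamma_j$.
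\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Fix $\bar s\in I$ and group the eigenvalues of $\calM(\bar s)$ into clusters with equal real part. Write $\calM(\bar s)=\mathcal R+\calN$, where $\mathcal R$ is multiplication by this real part on each cluster subspace. Then $\calN$ preserves these subspaces and has imaginary spectrum.

There is a matrix $\calN_1$, preserving the same subspaces, such that $|\calN_1-\calN|\le\kappa/2$ and $e^{y\calN_1}$ is bounded for $y\in\RR$. To see this, write $\calN$ on each subspace as a direct sum of companion matrices, and replace each characteristic polynomial by a nearby real polynomial with simple imaginary roots.

For $s$ near $\bar s$, the cluster projections have Lipschitz continuations $\Pi_m(s)$. The matrix $H(s)=\sum_m\Pi_m(s)\Pi_m(\bar s)$ maps the cluster subspaces onto their continuations, and $H(\bar s)=I$. Choose a neighborhood of $\bar s$ on which the clusters remain separated, $H$ is invertible, and
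\[
|\mu_j(s)-\mu_j(\bar s)|\le\kappa,\qquad|H(s)(\mathcal R+\calN_1)H(s)^{-1}-\calM(s)|\le3\kappa/4.
\]
By compactness, $I$ is divided into finitely many intervals, each contained in such a neighborhood of some point $\bar s$, which we call its tag. We may arrange that one interval containing $s^*$ has the tag $s^*$.

At each division point choose an adapted matrix, starting with the prescribed one. On an interval with tag $\bar s$, multiplying the two end matrices by $H^{-1}$ gives matrices $W_0,W_1$ adapted to $\bar s$. Changing the signs of columns successively, we may assume that $W_1W_0^{-1}$ has positive determinant on each cluster subspace.

Let $[y^0,y^1]$ be the corresponding interval in $y$. Its length $\ell$ tends to infinity as $\eps\to0$. The matrix $e^{-\ell\calN_1}W_1W_0^{-1}$ stays in a compact subset of the connected group of matrices that preserve each cluster subspace with positive determinant. Join $I$ to it by a path $\mathcal W:[0,1]\to GL_N$ in this group, with $\mathcal W$, $\mathcal W^{-1}$, $\mathcal W'$ uniformly bounded. Set
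\[
F(y)=H(s^\eps(y))\,e^{(y-y^0)\calN_1}\,\mathcal W\big((y-y^0)/\ell\big)\,W_0,\qquad\Lambda_j=\mu_j(\bar s).
\]
Then $F$ is continuous at the division points, and
\[
F'F^{-1}+F\Lambda F^{-1}=H(\calN_1+\mathcal R)H^{-1}+o(1).
\]
This proves (1) and (3). In the situation of (2), the index $j$ is alone in its cluster at the tag, and the claim follows.

Finally, on the interval with tag $s^*$, reversing the columns $k$ and $k+1$ of the end matrix on the far side preserves the orientation of their common cluster. We change $\mathcal W$ in that cluster only, and reverse these two columns of $F$ on all further intervals. This gives $F^*$.
\end{proof}

\subsection{Proof of necessity}

We first observe that small changes in \eqref{eqY} come from small perturbations of \eqref{lin}. Suppose that $\tilde E$ is replaced on $\{|s^\eps|\le s_*\}$ by a matrix of size $O(\delta)$ and, if $p\ge2$, that $T^\eps$ is replaced by a matrix $T'$ with $|T'-T|\le\delta$. For $p\ge2$, replace $P^\eps(y)$ on $0<y<1$ by
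\[
P^\eps(y)\big(I+(1-y)(T^\eps T'^{-1}-I)\big).
\]
Then $Z=P^\eps Y$ (or $Z=Y$ if $p<2$) is continuous. For small $\eps$ it solves \eqref{eqZ} with a compactly supported $E=O(\delta)$. This is the perturbation $\tilde a_1=a_1+Eb$, $\tilde a_0=a_0$, $\tilde b=b$.

From now on we assume uniform stability, and take $\delta$ so small that all such perturbations are allowed.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:crit} when $d=0$]
\emph{Step 1. An invariant sign.} For a basis $Z_1,\dots,Z_N$ of solutions of \eqref{eqZ}, the product
\begin{equation}\label{index}
\det(\calJ Z_1,\dots,\calJ Z_N)\cdot\det(Z_1(0),\dots,Z_N(0))
\end{equation}
is nonzero, since $\calJ$ is injective. Its sign does not depend on the basis. By continuity along the segment from $0$ to $E$, for fixed $\eps$ it does not depend on the perturbation either.

\emph{Step 2. Concentrated solutions.} Choose $s_j\in S_j$ and unit vectors $\hatr_j(s_j)\in\ker\calM(s_j)$, and put $\rho_j(s_j)=b(v(s_j))^{-1}\hatr_j(s_j)$. Fix $\delta<\gamma/8$, then $c$ as in Lemma~\ref{lem:force}, then $\kappa<\min(\delta,c/2)$. Apply Lemma~\ref{lem:frame} on each component of $\Gamma\cap[-s_*,s_*]$. If $p\ge2$, we prescribe the values $F(0\pm)$ once and for all. Set
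\[
\Phi(y)=F(y)\exp\int_0^y(\Lambda+\psi),\qquad\psi=\diag(\psi_1,\dots,\psi_N).
\]
By (2), $F\psi F^{-1}$ is the sum of the $\psi_j$ times the spectral projections for $\mu_j$. Thus $\Phi$ solves the differential equation in \eqref{eqY} with $|\tilde E|\le C\delta$, where $C$ is independent of $\kappa$. The diagonal entries of $\Lambda+\psi$ are still in increasing order. On $\calO_j$, the $j$-th entry is at distance at least $\gamma/2$ from the others.

If $p<2$, let $Y_j$ be the $j$-th column of $\Phi$. If $p\ge2$, choose $T'$ within $\delta$ of $T$ such that all trailing principal minors of
\[
Q(T')=F(0+)^{-1}T'F(0-)
\]
are nonzero. Then $Q(T')L=U$, with $L$ unit lower triangular and $U$ upper triangular, and $\prod_{j>k}U_{jj}$ is the trailing minor of order $N-k$. Let $Y_j$ be the $j$-th column of $\Phi L$ for $y<0$, and of $\Phi U$ for $y>0$. Then $Y_j(0+)=T'Y_j(0-)$. In both cases we continue $Y_j$ by the unperturbed equation where $|s^\eps|>s_*$.

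By the ordering of the entries, $|Y_j(y)|\le C\exp\int_0^y(\Lambda_j+\psi_j)$ where $|s^\eps|\le s_*$. For bounded $|y-y_j|$, the function $Y_j$ is asymptotic to the $j$-th column of $\Phi$, multiplied by $U_{jj}$ if $p\ge2$ and $s_j>0$. Indeed, when $p\ge2$, the part of the interval between $0$ and $y_j$ that lies over $\calO_j$ has length tending to infinity, so the other columns are negligible. Lemma~\ref{lem:force} and \eqref{tail} now give
\[
|Y_j(y)|\le Ce^{-c'|y-y_j|}|Y_j(y_j)|,\qquad y\in\RR.
\]
Also $\|Y_j\|_1\ge c'|Y_j(y_j)|$ by \eqref{sup}. So the mass of $Y_j$ concentrates at $s_j$, in a direction $\sigma_j\hatr_j(s_j)$ with $\sigma_j=\pm1$, and
\[
\calJ Z_j/\|Z_j\|_1=\sigma_j\rho_j(s_j)+o(1).
\]
The $s_j$ are distinct, so $\big\|\sum_jc_jZ_j/\|Z_j\|_1\big\|_1\to\sum_j|c_j|$ for any constants $c_j$. Uniform stability therefore implies that the $\rho_j(s_j)$ are independent. For small $\eps$, the sign of \eqref{index} is that of
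\begin{equation}\label{index2}
\sigma_1\cdots\sigma_N\,\det(\rho_1(s_1),\dots,\rho_N(s_N))\,\det F(0-).
\end{equation}

\emph{Step 3. Condition {\rm(G)}.} Suppose that $\mu_k(s^*)=\mu_{k+1}(s^*)$ for some $s^*\in\Gamma\cap I_k$. Then $s^*\notin\Gamma_k\cup\Gamma_{k+1}$, and we can choose $s_k$ and $s_{k+1}$ on opposite sides of $s^*$. Replace $F$ by $F^*$, keeping $T'$ fixed. The sign of $\det F$ is unchanged. Exactly one of $\sigma_k,\sigma_{k+1}$ changes. The other $\sigma_j$ do not, since an index $j$ in the cluster of $k$ cannot have $s_j$ near the modified interval. So \eqref{index2} changes sign, contradicting Step 1.

\emph{Step 4. Condition {\rm(T)}.} Let $p\ge2$. We have $G_{j-1}\ge G_j$ on $s\le-1$, and $G_{j-1}\le G_j$ on $s\ge1$. If $S_j$ contains a point $s\le-1$, then
\[
G_{j-1}(-1+\lambda_{j-1}^-)>G_{j-1}(s)\ge G_j(s)\ge\max_{s'\ge1}G_{j-1}(s'),
\]
so that $S_{j-1}\subset(-\infty,-1]$. A symmetric statement holds on the right. Hence, if $0\in I_k$, we can choose $s_j<0$ for $j\le k$ and $s_j>0$ for $j>k$.

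If (T) fails for this $k$, the trailing minor of order $N-k$ of $Q(T)$ vanishes. We can then choose $T'$ in Step 2 so that the corresponding minor of $Q(T')$ has either sign. But \eqref{index2} depends on $T'$ only through the sign of $\prod_{j>k}U_{jj}$, which is this minor. This again contradicts Step 1.

\emph{Step 5. Condition {\rm(D)}.} Orient the $\hatr_j$ as in Section~\ref{sec:form}, and compare two choices of $(s_1,\dots,s_N)$ using the same frame $F$. For small $\kappa$, the $j$-th column of $F$ is a nonvanishing continuous multiple of $\hatr_j$ over each component of $\Gamma\cap\conv S_j$. If $p\ge2$ and $0\in\conv S_j$, we take $\hatr_j(\pm1)$ as the $j$-th columns of $F(0\pm)$. By (T) and the choice of orientation, $U_{jj}>0$ for $T'$ near $T$. Thus $\sigma_j$ is the same for the two choices. By Step 1 and \eqref{index2}, so is the sign of the determinant.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:crit} when $d\ge1$]
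If (T) or (D) fails, there are $Y\in\calZ$ and numbers $c_j$, indexed by the noncompressive families, with $\|Y\|_1+\sum|c_j|=1$ and $\rho(Y)+\sum c_j\rho_j=0$. Since $\calZ\neq\{0\}$, we can modify them so that $Y\ne0$, the normalization is kept, and $|\rho(Y)+\sum c_j\rho_j|\le\delta$.

Since $d\ge1$, a complement of $Y(0-)$ in $V^u$ has dimension at least $N-\dim V^s$. Hence there is $T'$ within $\delta$ of $T$ such that
\[
T'Y(0-)=Y(0+),\qquad T'V^u+V^s=\RR^N.
\]
The layers for $T'$ form a space of dimension $d$ which contains $Y$.

Consider the unperturbed equation \eqref{eqY} with $T'$ in place of $T^\eps$, along a sequence $\eps_n\to0$. The proof of \eqref{mass} and \eqref{weak} applies to it unchanged. Choose a basis $Y_n^1,\dots,Y_n^N$ of its solutions such that
\[
\max_k|x_k|\le\Big\|\sum_kx_kY_n^k\Big\|_1\le\sum_k|x_k|,\qquad x\in\RR^N
\]
(an Auerbach basis). Along a subsequence, associate with $x$ the limiting layer and the numbers $\sigma_j\nu_j(S_j)$ of the sequence $\sum x_kY_n^k$. This map is linear by \eqref{weak} and injective by \eqref{mass}. Its target has dimension $d+(N-d)=N$, so it is onto.

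Thus some sequence of solutions has the limit $(Y,(c_j))$. Its mass tends to $1$, while its jump is $O(\delta)$ for large $n$. For small $\delta$ this contradicts uniform stability.
\end{proof}

\section{Construction of the entropy solution}\label{sec:nonlin}

\subsection{Riemann problem with diffusion}

Let $\calB(\delta_0)\subset\RR^N$ be the closed ball of radius $\delta_0$ about the origin. We consider smooth coefficients such that, on $\calB(\delta_0)\times[-1,1]$,
\begin{equation}\label{close}
|A_0(u,v)-a_0(v)|+|A_1(u,v)-a_1(v)|+|B_0(u,v)-b(v)|\le\delta.
\end{equation}
This holds for small $\delta_0$ if the reference coefficients are the values at $u=0$.

\begin{theorem}[Existence and uniform variation bound]\label{thm:exist}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(G)}, {\rm(T)}, and {\rm(D)}. There are $\delta,\eps_0,K>0$, depending only on $p$ and the reference coefficients, such that under \eqref{close} and for $\eps\le\eps_0$ the following hold.
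\begin{enumerate}
\item Every solution of \eqref{main} with values in $\calB(\delta_0)$ satisfies
\begin{equation}\label{TV}
TV(u^\eps)+\eps\|(u^\eps)'\|_\infty\le K|u_R-u_L|.
\end{equation}
\item Such a solution exists whenever $|u_L|,|u_R|\le\delta_0/(2K+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the closed convex set of continuous maps from $[-\infty,+\infty]$ to $\calB(\delta_0)$. Inserting $w\in\mathcal K$ into the coefficients of \eqref{main} gives a $\delta$-perturbation. By Theorem~\ref{thm:crit} and \eqref{sup}, its solutions satisfy \eqref{TV}. Taking $w=u^\eps$ proves (1).

The solutions of this linear equation form a space of dimension $2N$, on which the map $u\mapsto(u(-\infty),u(+\infty))$ is injective. So there is exactly one solution $u=\mathcal T(w)$ with limits $u_L,u_R$. It satisfies $|u|\le|u_L|+K|u_R-u_L|\le\delta_0$.

For fixed $\eps$, \eqref{tail} gives $|u'|\le C_\eps e^{-c|\xi|/\eps}$ uniformly in $w$. Hence $\mathcal T(\mathcal K)$ is a relatively compact subset of $\mathcal K$. If $w_n\to w$, every limit point of $\mathcal T(w_n)$ solves the linear problem for $w$, so $\mathcal T$ is continuous. Schauder's theorem provides a fixed point, which is smooth by the equation.
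\end{proof}

The same result holds on a bounded interval $[-\xi_*,\xi_*]$ with $\xi_*>\max|\lambda_i^\pm|$, as used in \cite{BCL1}. Indeed, a solution of a $\delta$-perturbation on this interval extends to one on $\RR$. By Proposition~\ref{prop:pattern}, the fraction of its mass outside the interval is arbitrarily small when $\delta$ and $\eps$ are small.

Theorem~\ref{thm:crit} concerns perturbed linear problems. When no family has two selected points, (D) is also necessary for the nonlinear problem itself.

\begin{proposition}[Failure of the nonlinear estimate]\label{prop:fail}
Let the reference coefficients be the values at $u=0$. Suppose that {\rm(G)} and {\rm(T)} hold, that each $S_i$ has at most one point, and that {\rm(D)} fails. Then there is $e\in\RR^N$ with the following property. If $\eps_n\to0$, $\alpha_n\to0+$, and $u_n$ solves \eqref{main} with $u_L=0$ and $u_R=\alpha_ne$, then $TV(u_n)/\alpha_n\to\infty$.
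\end{proposition}

\begin{proof}
Take $e$ outside the span of the $\rho_i$ and of $\rho(\calZ)$. If the ratio is bounded along a subsequence, then $u_n\to0$ uniformly. So $u_n/\alpha_n$ yields a vanishing sequence with jump $e$, which contradicts \eqref{jump}.
\end{proof}

\subsection{Passage to the limit}

Assume \eqref{cons}, and consider either half-problem, omitting the sign $\pm$. The Rankine--Hugoniot relation between two states $u_l\neq w$ in $\calB(\delta_0)$, with speed $\sigma$, reads $(\bar A_1-\sigma\bar A_0)(w-u_l)=0$. Here $\bar A_j$ is the average of $A_j(\cdot,\pm1)$ over the segment. For small $\delta$, there is thus an index $i$ with
\begin{equation}\label{RH}
\sigma=\lambda_i+O(\delta),\qquad w-u_l=\alpha\,(r_i+O(\delta)),\qquad\alpha=l_i\cdot(w-u_l).
\end{equation}
We call this an $i$-shock of strength $\alpha$. An $i$-shock with left state $u_l$, strength $\alpha_0$, and speed $\xi_0$ satisfies \emph{Liu's condition} if every $i$-shock from $u_l$ with strength strictly between $0$ and $\alpha_0$ has speed at least $\xi_0$.

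\begin{theorem}[Convergence to an admissible solution]\label{thm:conv}
Assume \eqref{cons} and the hypotheses of Theorem~\ref{thm:exist}, with $\delta$ small enough. Every sequence $u_n$ of solutions of \eqref{main} with values in $\calB(\delta_0)$ and $\eps_n\to0$ has a subsequence that converges pointwise to a function $u\in BV(\RR)$. The limit equals $u_L$ near $-\infty$ and $u_R$ near $+\infty$, and
\begin{equation}\label{law}
-\xi\,\frac{d}{d\xi}\gamma_\pm(u)+\frac{d}{d\xi}f_\pm(\gamma_\pm(u))=0,\qquad\pm\xi>0.
\end{equation}
Every jump of $u$ at a point $\xi\neq0$ satisfies Liu's condition. Moreover,
\[
-\xi\,\frac d{d\xi}\eta(\gamma_\pm(u))+\frac d{d\xi}q(\gamma_\pm(u))\le0,\qquad\pm\xi>0,
\]
for each smooth entropy pair $(\eta,q)$ of $f_\pm$ such that $A_0^T\,\nabla^2\eta(\gamma_\pm)\,B_0\ge0$ at $v=\pm1$.
\end{theorem}

\begin{proof}
Helly's theorem and \eqref{TV} give the limit, and \eqref{tight} gives its values for large $|\xi|$. Away from $\xi=0$, $v^\eps$ converges uniformly to $\pm1$. We test \eqref{main} against $\phi$, or against $\phi\nabla\eta(\gamma_\pm(u_n))$, as in \cite{BCL1}. By \eqref{TV}, replacing $v^\eps$ by $\pm1$ produces errors $o(1)$, and so do the terms that contain $\eps\phi'$. The remaining viscous term has a sign. This proves \eqref{law} and the entropy inequalities.

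Consider now an $i$-shock of $u$ at $\xi_0>0$, with left state $u_l$ and strength $\alpha_0$; the case $\xi_0<0$ is the same. Let $(w,\sigma)$ be an $i$-shock from $u_l$ whose strength $\alpha$ lies strictly between $0$ and $\alpha_0$. Set
\[
\Psi(z)=f(\gamma(z))-f(\gamma(u_l))-\xi_0\big(\gamma(z)-\gamma(u_l)\big).
\]
Since $\eps_nu_n'\to0$ in $L^1$, a diagonal argument gives, along a subsequence, numbers $d_n\to0+$ such that $u_n(\xi_0\pm d_n)$ tend to the two traces of $u$ and $\eps_nu_n'(\xi_0-d_n)\to0$. Let $\xi_n$ be the first point of $[\xi_0-d_n,\xi_0+d_n]$ at which $l_i\cdot(u_n-u_l)=\alpha$.

Integrating \eqref{main} from $\xi_0-d_n$ and using \eqref{TV}, we see that a subsequence of $u_n(\xi_n+\eps_ny)$ converges in $C^1_{\rm loc}$ to a function $\mathcal U:\RR\to\calB(\delta_0)$ with
\[
B_0(\mathcal U,1)\,\mathcal U'=\Psi(\mathcal U),\qquad l_i\cdot(\mathcal U(0)-u_l)=\alpha,\qquad\alpha\,l_i\cdot\mathcal U'(0)\ge0.
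\]
The bounded function $Z=\Psi(\mathcal U)$ solves $Z'=(M(1,\lambda_i)+O(\delta))Z$. Let $\Pi$ be the spectral projection of $M(1,\lambda_i)$ onto its nonzero eigenvalues. The associated Green function is $O(e^{-2c|y|})$ for some $c>0$. With $m=\sup_ye^{-c|y|}|Z(y)|$, variation of constants gives
\[
|\Pi Z(y)|+|(I-\Pi)(Z(y)-Z(0))|\le C\delta\,m\,e^{c|y|}.
\]
Hence $m\le2|(I-\Pi)Z(0)|$ and $|\Pi Z(0)|\le C\delta|(I-\Pi)Z(0)|$. It follows that
\[
\Psi(\mathcal U(0))=\theta\,(br_i+O(\delta)),\qquad\text{with }\alpha\theta\ge0.
\]
On the other hand, \eqref{RH} gives $\Psi(w)=\theta'(a_0r_i+O(\delta))$, where $\theta'=(\sigma-\xi_0)\alpha$. The vector $x=\mathcal U(0)-w$ satisfies $l_i\cdot x=0$, and subtraction gives
\[
\theta\big(a_0^{-1}br_i+O(\delta)\big)-\theta'\big(r_i+O(\delta)\big)=\big(a_0^{-1}a_1-\lambda_i+O(\delta)\big)x.
\]
Since $a_0^{-1}a_1-\lambda_i$ is invertible on $\ker l_i$, we get $|x|\le C(|\theta|+|\theta'|)$. Applying $l_i$ then yields
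\[
|\beta_i\theta-\theta'|\le C\delta(|\theta|+|\theta'|).
\]
As $\beta_i>0$, the numbers $\theta$ and $\theta'$ have the same sign or both vanish. Therefore $\alpha\theta'\ge0$, that is, $\sigma\ge\xi_0$.
\end{proof}

For a smooth strictly hyperbolic system of conservation laws, the Riemann problem with data near a given state has exactly one self-similar weak solution of sufficiently small total variation whose jumps satisfy Liu's condition; see \cite{Bi} and \cite[Section 9.5]{Dbook}. We call it the Liu solution.

\begin{corollary}[A single system with general viscosity]\label{cor}
Let $f$ and $B$ be smooth, and suppose that $a_0=I$, $a_1=Df(0)$, and the invertible matrix $b=B(0)$ satisfy {\rm(H1)} and {\rm(H2)}. For small $u_L,u_R$ and small $\eps$, the problem
\[
-\xi u'+f(u)'=\eps(B(u)u')',\qquad u(-\infty)=u_L,\quad u(+\infty)=u_R,
\]
has a solution with values in a small ball $\calB(\delta_0)$. All such solutions satisfy \eqref{TV}. As $\eps\to0$, they converge to the Liu solution at each of its points of continuity.
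\end{corollary}

\begin{proof}
By Remark~\ref{rem:cases}(iii), Theorems~\ref{thm:exist} and~\ref{thm:conv} apply. Since the coefficients do not depend on $v$, the proof of Theorem~\ref{thm:conv} is valid at $\xi=0$ as well. Hence every subsequential limit is the Liu solution.
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

\begin{example}[Gas dynamics with arbitrary pressure laws]
The coupling of two $p$-systems is treated in \cite{BCL1} when the derivatives of the two pressure laws are close. In this case
\[
a_0=I,\qquad a_1=\begin{pmatrix}0&-1\\-c(v)^2&0\end{pmatrix}.
\]
Let $c(v)>0$ be arbitrary, and let $b$ be any viscosity such that $Sb$ has positive definite symmetric part, where $S=\diag(c^2,1)$. Each $\Gamma_i$ is a point, and (G) holds. The vectors $\rho_1,\rho_2$ are parallel to $(1,c(-1))$ and $(1,-c(1))$, so (D) holds. For $p\ge2$, (T) says that there is no nonzero layer. This is true because, along solutions of $Z'=a_1w$ with $Z=bw\ne0$, we have $(Z_1Z_2)'=-w\cdot Sbw<0$. Thus Theorem~\ref{thm:exist} applies to all pairs of pressure laws and all $p>0$.

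For a resonant example, consider Lagrangian gas dynamics in the variables velocity, pressure, and entropy, with an arbitrary sound speed $c(v)>0$. For $p<2$ we have $\Gamma_2=[-1,1]$, and the $\rho_i$ are parallel to $(1,-c(-1),0)$, $(0,0,1)$, and $(1,c(1),0)$. By Remark~\ref{rem:cases}(i), the theorem applies with every stable viscosity.
\end{example}

\begin{example}[Failure of (D)]
Let $N=2$, and let $R(v)$ be the rotation through the angle $\pi(1+v)/4$. Take
\[
A_0=B_0=R(v),\qquad A_1=\diag(-1,1)R(v).
\]
Then $\calM(s)=\diag(-1,1)-\xi(s)I$, and (G) and (T) hold. However, $\rho_1$ and $\rho_2$ are both parallel to $(1,0)$. By Proposition~\ref{prop:fail}, the variation estimate fails for every $p$.

Here $B_0A_0^{-1}=I$ and $A_1A_0^{-1}$ is constant, so the parameters $\eta$ and $\nu$ of \cite{BCL1} both vanish. The closeness assumption in that paper must therefore be understood to include $A_0$. This is used in its Section 5.2, where $A_0^{-1}$ is taken outside an integral.
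\end{example}

\begin{example}[Failure of (G)]
Let $N=2$ and $p<2$, and let $J$ be the rotation through $\pi/2$. Let $0\le\phi(v)\le1$ be smooth, equal to $1$ near $0$ and to $0$ for $|v|\ge1/2$. Consider the linear problem with
\[
A_0=I,\qquad A_1=\diag(-1,1)+4\phi I,\qquad B_0^{-1}=I+\phi J.
\]
Assumptions (H1) and (H2) hold, the eigenvectors of $A_1$ are constant, and the two half-problems are identical. But $\calM(0)$ has nonreal eigenvalues, so (G) fails. We show that \eqref{main} itself is singular along a sequence $\eps_n\to0$.

Let $[-\xi_\eps,\xi_\eps]$ be the interval where $|v^\eps|\le1/2$. Let $\Phi$ be the fundamental matrix of $\eps z'=M(v^\eps,\xi)z$ with $\Phi(-\xi_\eps)=I$, and let $\Theta=\Phi(\xi_\eps)$. On this interval, $\Phi$ and $\Phi^{-1}$ are bounded by $e^{o(1/\eps)}$. Outside it, the equation is solved by Gaussians. Therefore
\[
X:=\int B_0^{-1}\Phi\,d\xi=m\big(\diag(1,0)+\diag(0,1)\,\Theta\big)+O(e^{o(1/\eps)}),\qquad m=e^{(1+o(1))/(2\eps)}.
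\]
When the second column of $\Theta$ is vertical, $|\Theta_{22}|\ge e^{-o(1/\eps)}$, and so $\det X$ has the sign of $\Theta_{22}$.

The polar angle $\theta$ of the second column of $\Phi$ satisfies $\eps\theta'\ge4-|\xi|-\sqrt2$ where $\phi=1$. It cannot cross a multiple of $\pi$ downward, because $M_{21}=(1+4\phi-\xi)\phi\ge0$. Hence $\theta(\xi_\eps)$, which is continuous in $\eps$, tends to infinity as $\eps\to0$. So $\det X$ changes sign infinitely often. At its zeros, \eqref{main} has no solution for almost every value of $u_R-u_L$.
\end{example}

\begin{example}[Parabolicity cannot replace (H2)]
Take constant coefficients with $a_0=I$ and $a_1$ strictly hyperbolic. Suppose that the spectrum of $b$ lies in the open right half-plane, but that $\beta_i=l_i\cdot br_i<0$ for some $i$. The Fourier transform $w(k)$ of $u'$ solves
\[
w'=-(\ii a_1+\eps kb)w,\qquad w(0)=u_R-u_L.
\]
In the variable $\kappa=k\sqrt\eps$, the function $e^{\ii ka_1}w$ solves a linear equation whose matrix converges weakly to $-\kappa\diag(\beta_j)$ in the basis $r_j$. Hence, for each $\kappa$,
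\[
TV(u^\eps)\ge c\,|l_i\cdot w(\kappa/\sqrt\eps)|\longrightarrow c\,e^{-\beta_i\kappa^2/2}\,|l_i\cdot(u_R-u_L)|.
\]
Thus $TV(u^\eps)\to\infty$ unless $l_i\cdot(u_R-u_L)=0$.
\end{example}

\end{document}
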